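\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\title{Smooth rigidity of $\times a$-invariant sets by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochman proved that non-trivial closed $\times a$- and $\times b$-invariant sets are never related by a $C^2$-diffeomorphism when $a,b$ are multiplicatively independent. We give a short, self-contained proof, in which the ergodic theory is replaced by a count of words based on Parseval's identity and the equidistribution of an irrational rotation. Separately, we give short proofs of his results on smooth self-maps of a single invariant set, and strengthen his result on measures.
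\end{abstract}

\section{Introduction}

Let $a\ge2$ be an integer and $T_ax=ax\bmod1$. A closed set $X\subseteq[0,1]$ is \emph{$T_a$-invariant} if $T_aX\subseteq X$, and \emph{non-trivial} if it is neither finite nor the whole interval. For real $r\ne0$, write $r\sim a$ when $\log|r|/\log a$ is rational. By a theorem of Furstenberg \cite{F}, a non-trivial set can be invariant under both $T_a$ and $T_b$ only if $a\sim b$. Hochman showed that this survives a smooth change of coordinates.

\begin{thm}[{\cite[Theorem 1]{H}}]\label{main}
Suppose that $a\not\sim b$, that $X$ is a non-trivial closed $T_a$-invariant set, and that $Y$ is a non-trivial closed $T_b$-invariant set. Then $f(X)\ne Y$ for every $C^2$-diffeomorphism $f$ of $\R$ or of $\R/\Z$.
\end{thm}

The purpose of this paper is to prove Theorem \ref{main} by elementary means.

The difficult case is $\dim X>0$. In \cite{H} it is settled by putting a measure of positive entropy on $X$ and quoting an equidistribution theorem of Hochman and Shmerkin \cite[Theorem 1.10]{HS}, which rests on the scenery flow and its spectrum. As noted in \cite{H}, one can instead use the intersection theorem of Shmerkin \cite{S} and Wu \cite{W}. Austin's short proof of that theorem \cite{A} still needs Furstenberg's CP-chains and the relative Shannon--McMillan--Breiman theorem. Simpler arguments are known when $f$ is the identity, notably Boshernitzan's proof of Furstenberg's theorem \cite{B} and Hochman's proof of Host's theorem \cite{H2}. The recent zero-entropy results of \cite{H3} also concern this commuting case.

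Our argument runs as follows. Suppose that $f(X)\subseteq Y$, and that a base-$a$ word $w$ can be followed in $X$ by every digit of a set $P$. Applying $f$ and a power of $T_b$, we find an approximate translate of $tP$ in $Y$. Since $f$ is $C^2$, the factor $t$ can be chosen to depend only on the length of $w$ and its first digit. But $Y$ has a gap, so only a proportion $O(1/|P|)$ of the factors $t$ can occur, and this restricts the first digit of $w$. The same applies to each suffix of $w$, so it restricts \emph{every} digit of $w$. Words with many continuations are therefore rare. The outcome is that if $X$ uses $d$ digits, its number of words grows at exponential rate at most $K\sqrt d$, with $K$ independent of $a$. Replacing $a$ by its powers gives $\dim X\le\frac12\dim X$.

This count (Proposition \ref{zero}) is the new step, and its ingredients are familiar. Lemma \ref{dil} is a second-moment form of Glasner's dilation lemma \cite{G}, in the style of Alon and Peres \cite{AP}. Sampling such an estimate along an irrational rotation is an idea found in \cite{PS,GMR}, and in \cite{H2}, which is the closest to our use of it. The other step (Proposition \ref{large}) is a condensed form of the difference-set argument in \cite{H}, which descends from \cite{F}. For $f$ the identity, the plan of passing from differences to entropy and then to density appears in \cite{BLMV}.

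We also give short proofs of the other two theorems of \cite{H}. Neither is needed for Theorem \ref{main}. A point of $X$ is \emph{transitive} if its orbit is dense in $X$. The set $X$ is \emph{transitive} if it has such a point, \emph{minimal} if all its points are transitive, and \emph{self-restricted} if $X-X+\Z\ne\R$. A $C^1$ map $f$ is \emph{piecewise curved} if $f'$ is piecewise strictly monotone. We use only that $f'$ is then countable-to-one.

\begin{thm}[cf.\ {\cite[Theorem 2]{H}}]\label{self}
Let $X$ be a non-trivial closed $T_a$-invariant set which is perfect and transitive. Then $f(X)\ne X$ for every piecewise curved $f\in C^1([0,1])$. Moreover:
\begin{enumerate}
\item If $f:\R\to\R$ is affine and non-constant and $f(X)\subseteq X$, then $f'\sim a$.
\item If $X$ is minimal, $f$ is a $C^1$ map without critical points on an open interval $I$ meeting $X$, and $f(X\cap I)\subseteq X$, then $f'\sim a$ throughout $X\cap I$.
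\item If $X$ is self-restricted, $f\in C^1([0,1])$ has no critical points, and $f(X)=X$, then $f'\sim a$ throughout $X$.
\end{enumerate}
In (2) and (3), a real-analytic $f$ must be affine.
\end{thm}

Critical points are also excluded in the proofs of (2) and (3) in \cite{H}. The curved case in positive dimension comes from the following statement, in which $f\mu$ is the push-forward of $\mu$, taken modulo $1$.

\begin{thm}\label{meas}
Let $\mu$ be a $T_a$-invariant ergodic probability measure of positive entropy. Let $f\in C^1([0,1])$ satisfy $\mu(f'=t)=0$ for every $t\in\R$. Then $\frac1N\sum_{n=0}^{N-1}T_a^n(f\mu)$ converges weak-$*$ to Lebesgue measure.
\end{thm}

Such a $\mu$ has no atoms, so the theorem applies to every piecewise curved $f$. It strengthens \cite[Theorem 3]{H}, where the conclusion is that accumulation points have dimension at least $\dim\mu+\varepsilon$ when $0<\dim\mu<1$.

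Section \ref{s:dil} contains the dilation lemma and Section \ref{s:dim} the two dimension estimates. Section \ref{s:main} combines them to finish the proof of Theorem \ref{main}. The last two sections treat Theorems \ref{self} and \ref{meas}.

\section{Dilating a finite set}\label{s:dil}

Throughout, $e(x)=e^{2\pi ix}$.

\begin{lem}\label{dil}
Let $E\subsetneq\R$ be closed and non-empty, with $E+1=E$. There are $0<\varepsilon<1$ and $C>0$ such that, for every finite non-empty $P\subseteq\Z$, the set
\[
B(P)=\{t\in[0,1]:\ \text{for some } c\in\R,\ \operatorname{dist}(c+tv,E)\le\varepsilon\text{ for all }v\in P\}
\]
is closed and has Lebesgue measure at most $C/|P|$.
\end{lem}

\begin{proof}
The set is closed because $c$ may be taken in $[0,1]$. Choose $\varepsilon$ so that the closed $\varepsilon$-neighborhood of $E$ misses an interval. Take a smooth $1$-periodic function $\varphi$ of mean zero which equals $1$ on this neighborhood. If $t\in B(P)$, then for a suitable $c$,
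\[
|P|=\sum_{v\in P}\varphi(c+tv)\le\sum_{j\ne0}|\widehat\varphi(j)|\,\Big|\sum_{v\in P}e(jtv)\Big|.
\]
By Parseval's identity, each inner sum has norm $\sqrt{|P|}$ in $L^2([0,1],dt)$. The triangle inequality and Chebyshev's inequality give the bound, with $C=(\sum_j|\widehat\varphi(j)|)^2$.
\end{proof}

\section{Dimension}\label{s:dim}

Let $X$ be non-empty, closed and $T_a$-invariant. Let $L_n$ be the set of words of length $n$ that begin the base-$a$ expansion of a point of $X\cap[0,1)$, using terminating expansions where there is a choice. Put $p(n)=|L_n|$. By invariance, subwords of these words are again such words. Hence $p(m+n)\le p(m)p(n)$, and the limit
\[
\lambda=\lim_{n\to\infty}p(n)^{1/n}\ge1
\]
exists. We write $\dim X=\log\lambda/\log a$. This is the box dimension: $X$ is covered by $r^{-\dim X-o(1)}$ intervals of length $r$ as $r\to0$.

In both propositions below, $a,b,X,Y$ are as in Theorem \ref{main}, and $f:[0,1]\to\R$ is a $C^2$ function without critical points such that
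\begin{equation}\label{into}
f(X)\subseteq E,\qquad\text{where } E=Y+\Z.
\end{equation}
The set $E$ is closed and periodic, $E\ne\R$, and $bE\subseteq E$.

\begin{prop}\label{zero}
Under these assumptions, $\dim X=0$.
\end{prop}

\begin{proof}
Replacing $f,E$ by $-f,-E$ if necessary, assume $f'>0$. Take $\varepsilon,C$ from Lemma \ref{dil} and set
\[
M=\frac{\max|f''|}{\min f'},\qquad \delta=\frac{\varepsilon}{1+M},\qquad K=1+\frac{bC}{\delta\ln b}.
\]
These constants do not depend on $a$. It suffices to prove
\begin{equation}\label{key}
\lambda\le K\sqrt{p(1)}.
\end{equation}
Indeed, the hypotheses also hold in base $a^\ell$, where \eqref{key} reads $\lambda^\ell\le K\sqrt{p(\ell)}$. Taking $\ell$-th roots and letting $\ell\to\infty$ gives $\lambda\le\sqrt\lambda$, so $\lambda=1$.

For a non-empty set $P$ of digits, let
\[
W_n(P)=\{w\in L_n:\ wv\in L_{n+1}\text{ for all }v\in P\},
\]
and let $U_n(P)\subseteq L_1$ be the set of first digits of the words in $W_n(P)$. For $n\ge1$ and a digit $u$, put
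\[
t(n,u)=b^ma^{-n-1}f'(u/a),
\]
where $m$ is the integer that places this number in $(\delta/b,\delta]$. For all large $n$ we have $m\ge0$.

\medskip
\emph{Step 1: if $n$ is large and $u\in U_n(P)$, then $t(n,u)\in B(P)$.}
Write $t=t(n,u)$. Let $w\in W_n(P)$ begin with $u$, and let $z$ be the number with expansion $0.w$. For each $v\in P$ there is a point $x=z+a^{-n-1}(v+\theta)$ in $X$ with $0\le\theta<1$. By the mean value theorem,
\[
b^mf(x)=b^mf(z)+t\,(v+\theta)\,\frac{f'(\xi)}{f'(u/a)}
\]
for some $\xi\in[u/a,(u+1)/a]$. The last fraction is within $M/a$ of $1$, and $v+\theta<a$. Hence $b^mf(z)+tv$ lies within $t(1+M)\le\varepsilon$ of the point $b^mf(x)\in E$. Since $b^mf(z)$ does not depend on $v$, we have $t\in B(P)$.

\medskip
\emph{Step 2: $\limsup_N|W_N(P)|^{1/N}\le Kp(1)/|P|$.}
Fix a digit $u$. Modulo $1$, the sequence $\log_bt(n,u)$ is an orbit of the irrational rotation by $-\log_ba$, so it is equidistributed. The image of $B(P)\cap[\delta/b,\delta]$ under $\log_b$ is closed and has measure at most $K/|P|$. By Step 1, the set of $n$ with $u\in U_n(P)$ therefore has upper density at most $K/|P|$.

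If $w\in W_N(P)$, its suffix of length $n$ belongs to $W_n(P)$. So the $n$-th digit of $w$ from the right lies in $U_n(P)$. Applying the inequality of arithmetic and geometric means, and then summing the density bound over $u\in L_1$, we get
\[
|W_N(P)|^{1/N}\le\Big(\prod_{n=1}^N|U_n(P)|\Big)^{1/N}\le\frac1N\sum_{n=1}^N|U_n(P)|\le\frac{Kp(1)}{|P|}+o(1).
\]

\medskip
\emph{Step 3: proof of \eqref{key}.}
Let $k=\lceil\sqrt{p(1)}\,\rceil$. A word in $L_n$ either has at most $k-1$ continuations in $L_{n+1}$, or lies in $W_n(P)$ for some set $P$ of $k$ digits. Thus
\[
p(n+1)\le(k-1)\,p(n)+a\sum_{|P|=k}|W_n(P)|.
\]
Let $\rho>K\sqrt{p(1)}$. The sum has a fixed finite number of terms, so it is $O(\rho^n)$ by Step 2. Since $k-1<\rho$, iterating the inequality gives $p(n)=O(\rho^n)$. Hence $\lambda\le\rho$, and \eqref{key} follows.
\end{proof}

\begin{prop}\label{large}
Under the same assumptions, $\dim X+2\dim Y\ge1$.
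\end{prop}

\begin{proof}
Fix $t\ge1$ and let $0<\eta<1/b$. Choose $J$ so that $\{j\log_ba:0\le j\le J\}$ is $\eta$-dense modulo $1$, and then $N$ with $a^{J-N}<\eta$. As $X$ is infinite, two points $z<z'$ of $X\cap[0,1)$ share their first $N$ digits. For $0\le j\le J$ we have
\[
T_a^jz'-T_a^jz=a^j(z'-z)<\eta .
\]
By the choice of $J$, there are such a $j$ and an integer $m$ with $b^ma^j(z'-z)\in[tb^{-\eta},tb^\eta]$. Here $m\ge0$, because $\eta<1/b$ and $t\ge1$.

Letting $\eta\to0$ along a suitable sequence, we obtain points $x_i<x_i'$ of $X$ with a common limit $x\in X$, and integers $m_i\ge0$, such that $b^{m_i}(x_i'-x_i)\to t$. By the mean value theorem,
\[
b^{m_i}f(x_i')-b^{m_i}f(x_i)\to tf'(x).
\]
The left side lies in the closed set $E-E=Y-Y+\Z$, so $tf'(x)$ does too.

It follows that $[1,\infty)$ is covered by the images of $X\times Y\times Y$ under the Lipschitz maps
\[
(x,y,y')\mapsto\frac{y-y'+k}{f'(x)},\qquad k\in\Z.
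\]
Each image is covered by $r^{-\dim X-2\dim Y-o(1)}$ intervals of length $r$. If $\dim X+2\dim Y<1$, all these images have Lebesgue measure zero, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Suppose that $f(X)=Y$. If $f$ is a diffeomorphism of the circle, replace it by a lift to $\R$. In either case $f(X)\subseteq Y+\Z$ and $f^{-1}(Y)\subseteq X+\Z$. So \eqref{into} holds for $f|_{[0,1]}$, and also for $f^{-1}|_{[0,1]}$ with the roles of $(X,a)$ and $(Y,b)$ exchanged. Proposition \ref{zero} gives $\dim X=\dim Y=0$, contradicting Proposition \ref{large}. \qed

\section{Proof of Theorem \ref{self}}

Write $\widetilde X=X+\Z$, so that $a\widetilde X\subseteq\widetilde X$.

\medskip
\textbf{Part (1).} Let $r=f'$. Since $X$ is bounded and infinite, $|r|\le1$. Suppose $r\not\sim a$. Then $|r|<1$, and $S=\{a^jr^{2i}:i,j\ge0\}$ is dense in $(0,\infty)$. As $a^jf^{2i}(X)\subseteq\widetilde X$, the set $\widetilde X$ contains a translate of $sX$ for every $s\in S$.

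Apply Lemma \ref{dil} with $E=\widetilde X$ and $P=\{\lfloor Nx\rfloor:x\in X\}$. Every $t\le\varepsilon$ with $Nt\in S$ belongs to the closed set $B(P)$, so $[0,\varepsilon]\subseteq B(P)$. Hence $|P|\le C/\varepsilon$ for all $N$, which is impossible since $X$ is infinite.

\medskip
For the other parts we use Hochman's local difference set, written multiplicatively, and follow his argument closely.

\begin{lem}\label{loc}
Let $X$ be perfect, transitive and self-restricted. There is an integer $q\ge1$ with the following property. If $f$ is $C^1$ on a neighborhood $U$ of $x\in X\cap(0,1)$, $f(X\cap U)\subseteq X$, and $f(x)$ is transitive, then $|f'(x)|\in\{0\}\cup a^{\Z/q}$.
\end{lem}

\begin{proof}
For $x\in\widetilde X$, let $F(x)$ be the set of numbers in $(0,\infty)$ of the form $\lim a^{m_i}|x_i-x_i'|$, where $m_i\ge0$ are integers and $x_i,x_i'\in\widetilde X$ tend to $x$. It is non-empty because $X$ is perfect. Directly from the definition,
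\[
aF(x)=F(x)=F(x+1)\subseteq F(ax),\qquad F(x)\subseteq\widetilde X-\widetilde X,
\]
and $\{(x,t):t\in F(x)\}$ is closed in $\widetilde X\times(0,\infty)$. Consequently, if $y$ is transitive then $F(y)\subseteq F(x)$ for all $x$. Thus $F(y)$ equals $F_0=\bigcap_xF(x)$.

The set $G=\{r>0:rF_0\subseteq F_0\}$ is a closed subsemigroup of $(0,\infty)$ containing $a^{\pm1}$. It is proper because $\widetilde X-\widetilde X\ne\R$. A proper closed subsemigroup of the circle $(0,\infty)/a^{\Z}$ is a finite group, so $G=a^{\Z/q}$ for some $q$. Finally, for $f,x$ as in the statement with $f'(x)\ne0$, the mean value theorem gives
\[
|f'(x)|F_0\subseteq|f'(x)|F(x)\subseteq F(f(x))=F_0 .\qedhere
\]
\end{proof}

Since $X$ is perfect, the orbit of a transitive point consists of transitive points. These points therefore form a dense $G_\delta$ subset of $X\bmod1$, and by Baire's theorem there are uncountably many of them.

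\medskip
\textbf{Parts (2) and (3).} A minimal set is self-restricted, by \cite[Theorem III.1]{F}. So in (2), Lemma \ref{loc} applies at every point of $X\cap I\cap(0,1)$. In (3), $f$ is a homeomorphism of $X$, so the lemma applies on a dense subset of $X$. By continuity, $|f'|$ takes values in $a^{\Z/q}$ on all of $X\cap I$, respectively $X$. In particular $f'$ is locally constant on a non-empty set without isolated points, so it is constant if $f$ is real-analytic.

\medskip
\textbf{Curved maps.} Suppose that $f$ is piecewise curved and $f(X)=X$. If $\dim X=0$, then $X-X$ has Lebesgue measure zero and $X$ is self-restricted. There are uncountably many $x\in X\cap(0,1)$ with $f(x)$ transitive, and by Lemma \ref{loc}, $f'$ takes only countably many values on them. This is impossible, as $f'$ is countable-to-one.

If $\dim X>0$, then $X$ has topological entropy $\log\lambda>0$. By the variational principle it carries an ergodic measure $\mu$ of positive entropy. Every $T_a^n(f\mu)$ is supported on $X$, so Theorem \ref{meas} gives $X=[0,1]$, a contradiction. \qed

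\section{Proof of Theorem \ref{meas}}

As in \cite{H2}, we condition on the past. Extend the digits of a $\mu$-random point to a stationary ergodic sequence $\omega=(\omega_i)_{i\in\Z}$, with law $\PP$ and left shift $\sigma$. Let $\F_n$ be the $\sigma$-algebra generated by the $\omega_i$ with $i\le n$. The variable $\xi=\sum_{i\ge1}\omega_ia^{-i}$ has law $\mu$. Let $\eta_\omega$ be its conditional law given $\F_0$, and put
\[
\widehat\eta_\omega(t)=\int e(tx)\,d\eta_\omega(x),\qquad\Phi(t)=\big(\E|\widehat\eta_\omega(t)|^2\big)^{1/2}.
\]
Each function $\widehat\eta_\omega$ is $2\pi$-Lipschitz.

Almost surely, $\eta_\omega$ is not a point mass. Indeed, since $\xi\circ\sigma=T_a\xi$, if $\eta_\omega$ is a point mass then almost surely so is $\eta_{\sigma\omega}$. By ergodicity this event has probability $0$ or $1$, and in the second case the entropy $H(\omega_1\mid\F_0)$ would vanish. It follows that
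\[
\gamma(\omega)=\max\{|\widehat\eta_\omega(\theta)|:\tfrac1{2a}\le|\theta|\le\tfrac12\}<1\quad\text{almost surely}.
\]

The next proof is modeled on the classical argument that a unitary operator on a separable space has only countably many eigenvalues.

\begin{lem}\label{count}
For all but countably many $t\in\R$, we have $\Phi(a^nt)\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
For $n\ge0$ put $\xi_n=a^n\,\xi\circ\sigma^{-n}=\sum_{i>-n}\omega_ia^{-i}$. By stationarity,
\begin{equation}\label{cond}
\E\big(e(t\xi_n)\mid\F_{-n}\big)=\widehat\eta_{\sigma^{-n}\omega}(a^nt).
\end{equation}
Let $H_n(t)$ be the closed subspace of those $g\in L^2(\PP)$ for which $e(t\xi_n)g$ is $\F_{-n}$-measurable. These subspaces decrease with $n$, because $\xi_{n+1}-\xi_n$ is $\F_{-n}$-measurable. The orthogonal projection of $1$ to $H_n(t)$ is $e(-t\xi_n)$ times \eqref{cond}, so it has norm $\Phi(a^nt)$. Hence $\Phi(a^nt)\to\|g_t\|$, where $g_t$ is the projection of $1$ to $\bigcap_nH_n(t)$.

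Suppose that $g_t\ne0$ for uncountably many $t$. Since $\R\times L^2(\PP)$ is separable, the corresponding points $(t,g_t)$ cannot all be isolated. So there are $s_i\to t$ with $0<|t-s_i|\le\frac12$ and $g_{s_i}\to g_t\ne0$. Choose $n_i\ge0$ with $\frac1{2a}\le a^{n_i}|t-s_i|\le\frac12$. The function $g_{s_i}\overline{g_t}$ is $e((t-s_i)\xi_{n_i})$ times an $\F_{-n_i}$-measurable function, so \eqref{cond} gives
\[
|\E(g_{s_i}\overline{g_t})|\le\E\big(|g_{s_i}g_t|\cdot\gamma\circ\sigma^{-n_i}\big).
\]
As $g_{s_i}\overline{g_t}\to|g_t|^2$ in $L^1$, we conclude that
\[
\E\big(|g_t|^2(1-\gamma\circ\sigma^{-n_i})\big)\to0 .
\]
Now choose $c>0$ with $\PP(|g_t|>c)>2c$, and then $\kappa>0$ with $\PP(\gamma>1-\kappa)<c$. Since $\sigma$ preserves $\PP$, the last expectation is at least $c^3\kappa$ for every $i$, a contradiction.
\end{proof}

To prove the theorem, fix an integer $k\ne0$ and let $c_n=\E\,e(ka^nf(\xi))$. It is enough to show that $\frac1N\sum_{n<N}|c_n|\to0$.

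Fix $m\ge0$ and write $\xi=z_n+a^{-n}\,\xi\circ\sigma^n$, where $z_n=\sum_{i=1}^n\omega_ia^{-i}$ is $\F_n$-measurable. Since $f'$ is uniformly continuous,
\[
a^{n+m}f(\xi)=a^{n+m}f(z_n)+a^mf'(z_n)\,\xi\circ\sigma^n+o(1)
\]
uniformly as $n\to\infty$. Condition on $\F_n$, and then use the Lipschitz bound to replace $f'(z_n)$ by $f'(\xi)$. This gives
\[
|c_{n+m}|\le\E\,\big|\widehat\eta_{\sigma^n\omega}(ka^mf'(\xi))\big|+o(1).
\]
By the ergodic theorem, almost surely
\[
\frac1N\sum_{n<N}|\widehat\eta_{\sigma^n\omega}(\theta)|\to\E|\widehat\eta_\omega(\theta)|\le\Phi(\theta)
\]
for all rational $\theta$, and hence for all real $\theta$ by the Lipschitz bound. Taking $\theta=ka^mf'(\xi)$ and using bounded convergence,
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}|c_n|\le\int\Phi(a^mkf'(x))\,d\mu(x).
\]
By hypothesis, $kf'(x)$ avoids the countable exceptional set of Lemma \ref{count} for $\mu$-almost every $x$. So the right side tends to $0$ as $m\to\infty$. \qed

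\end{document}
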